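\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\n}{\mathfrak{n}}

\title{Large $N$ problem for the topologically twisted index of M2-branes via localization of a Malgrange form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}
We find, with an exponentially small error, the large $N$ asymptotics of the Bethe potential and of the topologically twisted index of the $U(N)$ gauge theory with three adjoint fields and any number of flavours. Both are evaluated on the Bethe vacuum associated with $AdS_4$ black holes. The result proves the formulae, including the logarithmic term, which N.~Bobev, J.~Hong and V.~Reys conjectured from numerical data for the ADHM and $V^{5,2}$ theories. The proof adapts the method by which A.~Its and A.~Prokhorov solved the connection problem for the Painlev\'e III tau-function.

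\section{Introduction}
The subject of this paper is the system of Bethe equations
\begin{equation}\label{bae}
y_0\prod_q\frac{x_i-y_q}{1-y_qx_i}\,\prod_{I=1}^3\prod_{j=1}^N\frac{x_i-y_Ix_j}{x_j-y_Ix_i}=(-1)^{N-1},\qquad i=1,\dots,N.
\end{equation}
Here $q$ runs over $N_f\ge1$ flavours, $y_\bullet=e^{\ri\pi\Delta_\bullet}$, and the real parameters $\Delta=(\Delta_0,\Delta_I,\Delta_q)$ satisfy
\begin{equation}\label{set}
\Delta_I>0,\quad \sum_I\Delta_I=2,\quad 0<\Delta_q<1,\quad |\Delta_0|<k:=\sum_q(1-\Delta_q).
\end{equation}
The solutions of (\ref{bae}) are the vacua of a three-dimensional $U(N)$ gauge theory with three adjoint fields. The topologically twisted index of this theory on a surface of genus $g$ is a sum over the vacua \cite{BZ}, \cite{CK}. The family contains the ADHM theory of $N$ M2-branes, whose gravity dual for $N_f=1$ is $AdS_4\times S^7$. Since the work of F.~Benini, K.~Hristov and A.~Zaffaroni \cite{BHZ}, one distinguished term of such sums has served as the microscopic count of the entropy of magnetically charged $AdS_4$ black holes.

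Let us describe this term. For $0<a<2$ put
$$
M_a(x)=\frac{1-a}{2}|x|+\frac1\pi\Im\,\mathrm{Li}_2\bigl(e^{\ri\pi a-|x|}\bigr),\qquad
S_a(x)=\frac12\ln(2\cosh x-2\cos\pi a).
$$
We also use $S_0$, given by the same formula. The function $M_a$ is even and real analytic, and
$$
M_a'(x)=\frac1\pi\arctan\Bigl(\cot\frac{\pi a}2\tanh\frac x2\Bigr),\quad
e^{2\pi\ri M_a'(x)}=\frac{e^x-e^{\ri\pi a}}{1-e^{x+\ri\pi a}},\quad \partial_aM_a=-S_a.
$$
Set
$$
V(x)=\frac{\Delta_0x}2+\sum_qM_{\Delta_q}(x),\qquad M=\sum_IM_{\Delta_I},\qquad w(x)=M(x)-\frac{|x|}2.
$$
The distinguished vacuum is $x_i=e^{\lambda_i}$, where the real numbers $\lambda_i$ solve
\begin{equation}\label{log}
V'(\lambda_i)+\sum_jM'(\lambda_{ij})=i-\frac{N+1}2,\qquad \lambda_{ij}:=\lambda_i-\lambda_j.
\end{equation}
Let $H$ be the Jacobian matrix of the left hand side, that is, the Gaudin matrix. Up to normalization, the imaginary part of the {\it Bethe potential} is
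\begin{equation}\label{W}
W=\sum_iV(\lambda_i)+\frac12\sum_{i,j}w(\lambda_{ij}).
\end{equation}
The index also depends on fluxes $\n=(\n_0,\n_I,\n_q)$ with $\sum_I\n_I=2(1-g)$. The contribution of our vacuum to the index has modulus $e^{-F}$, where
\begin{multline}\label{F}
F=(1-g)\Bigl(\ln\det(2\pi H)-\sum_{i\ne j}S_0(\lambda_{ij})\Bigr)+\sum_I(1-g-\n_I)\sum_{i,j}S_{\Delta_I}(\lambda_{ij})\\
+2\sum_q(1-g-\n_q)\sum_iS_{\Delta_q}(\lambda_i)+\n_0\sum_i\lambda_i.
\end{multline}
The reader may take (\ref{log})--(\ref{F}) as definitions. The problem is to find the behavior of $W$ and $F$ as $N\to\infty$.

The leading terms, of order $N^{3/2}$, were obtained by a formal continuum limit in \cite{BHZ} for the ABJM theory, and in \cite{HM} for theories of the present type. The term $\frac{1-g}2\ln N$ was found numerically, and matched with one-loop supergravity, by J.~T.~Liu, L.~A.~Pando Zayas, V.~Rathee and W.~Zhao \cite{LPRZ} (see also \cite{PX}). Bobev, Hong and Reys \cite{BHR1}, \cite{BHR2} then discovered, again numerically, that the whole $1/N$ expansion terminates after a suitable shift of $N$. For example, at the superconformal point of the ADHM theory their conjecture reads
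\begin{equation}\label{conj}
\frac F{1-g}=\frac{\pi\sqrt{2N_f}}3\left[\hat N^{3/2}-\Bigl(\frac{N_f}2+\frac5{2N_f}\Bigr)\hat N^{1/2}\right]+\frac12\ln\hat N+\mathrm{const},
\end{equation}
up to exponentially small terms, with $\hat N=N+\frac{7N_f}{24}+\frac1{3N_f}$. The companion conjecture for $W$ is due to the same authors and S.~Choi \cite{BCHR}. Closed expressions for the constant terms of such formulae have recently been put forward in \cite{Hong}, \cite{Hos}. As far as we know, the formulae themselves have not been derived from the Bethe equations.

The obstacle lies at the two ends of the configuration. The roots fill an interval of length of order $\sqrt N$, but near its ends their spacing stays of order one. No continuum approximation is valid there, and yet the ends affect the shift of $N$. Moreover, the symbol of the linearized equation has a double zero. Both features are absent from the usual setting of the condensation theorems for Bethe roots \cite{Koz}.

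To state our result, put $k_\pm=\frac12(k\pm\Delta_0)$, $\ell=k_+^{-1}+k_-^{-1}$, and
\begin{equation}\label{Nhat}
\hat N=N+\frac\ell{24}-\frac k{12}\sum_I\frac1{\Delta_I}+\sum_q\frac{\Delta_q(1-\Delta_q)(2-\Delta_q)}{3\Delta_1\Delta_2\Delta_3},
\end{equation}
\begin{equation}\label{mu}
\mu=\pi\sqrt{\frac{\Delta_1\Delta_2\Delta_3\hat N}{\ell}},\qquad W_*=\frac23\mu\hat N,\qquad
b=\frac{2k}{3\Delta_1\Delta_2\Delta_3}+\frac\ell6\sum_I\frac1{\Delta_I}.
\end{equation}

\begin{theorem}\label{the}
Let $\Delta$ satisfy (\ref{set}). Then (\ref{log}) has exactly one real solution for every $N$. There are $\delta>0$ and numbers $C_W$, $C_F$, all independent of $N$, such that
\begin{equation}\label{ansW}
W=W_*+C_W+O(e^{-\delta\sqrt N}),
\end{equation}
\begin{multline}\label{ansF}
F=(1-g)\Bigl(4W_*-b\mu+\frac12\ln\hat N\Bigr)\\+2\bigl(\n-(1-g)\Delta\bigr)\cdot\nabla W_*+C_F+O(e^{-\delta\sqrt N})
\end{multline}
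as $N\to\infty$, locally uniformly in $\Delta$. The gradient is taken in $\Delta$ at fixed $N$.
\end{theorem}

The conjectured formulae are special cases, and we extract them in the last section. Like the conjectures, the theorem concerns the distinguished vacuum, and it does not compare this vacuum with the others. We obtain $C_W$ and $C_F$ as limits and not in closed form. The Bethe equations of the ABJM theory, whose roots are complex, are not treated.

Our approach is modeled on the work of Its and Prokhorov \cite{IP}, who built on \cite{Mal} and \cite{B}. They extend the logarithmic derivative of a tau-function to additional parameters, and use the underlying linear equation to {\it localize} the resulting Malgrange form. They also identify the logarithm of the tau-function, up to an explicit term, with a classical action, whose variations are explicit.

In our problem the action is $W$, and the tau-function is the normalized Gaudin determinant. Since $N$ is discrete, we add a parameter which moves $\hat N$ continuously. The corresponding Malgrange form is concentrated at the two ends, where the roots are unknown. The linear equation for the resolvent transfers it to the interior, where it can be computed. Hence the equations near the ends never have to be solved.

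We also use standard tools of the Bethe ansatz: the convexity argument of \cite{YY}, and the counting function with its contour deformation from \cite{KBP}, \cite{DdV}. The first integral in Section 3 is a version of the dilogarithm trick used in the latter works.

\section{The Counting Function Representation of the Bethe Equations}
The letters $C$, $c_1$, $\delta$ denote positive constants which may change from line to line. They are independent of $N$ and locally uniform in the parameters. We call a quantity {\it negligible} if it is $O(e^{-\delta\sqrt N})$, and write $A\simeq B$ if $A-B$ is negligible. A {\it strip} is a horizontal strip around $\mathbb R$ whose width does not depend on $N$. Two elementary facts will be used.
\begin{itemize}
\item[(A)] If $A_{N+1}\simeq A_N$, then $A_N\simeq\mathrm{const}$.
\item[(B)] If a function is negligible on a fixed interval and its second derivative is $O(N^C)$, then its first derivative is negligible.
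\end{itemize}
The first follows by summation. The second follows from Taylor's formula with a step equal to the square root of the bound on the function.

The kernel
$$
K(x):=M''(x)=\frac1{2\pi}\sum_I\frac{\sin\pi\Delta_I}{\cosh x-\cos\pi\Delta_I}
$$
is even, and in a strip it is holomorphic and $O(e^{-|\Re x|})$. At most one term of the sum is negative, and such a term has the largest denominator. Since $\sum_I\sin\pi\Delta_I=4\prod_I\sin\frac{\pi\Delta_I}2>0$, we have $K(x)\asymp e^{-|x|}$ on $\mathbb R$. The Fourier transform of $M_a''$ is $\sinh\pi(1-a)\xi/\sinh\pi\xi$, whence
\begin{equation}\label{R}
R(\xi):=1-\hat K(\xi)=\frac{4\prod_I\sinh(\pi\Delta_I\xi/2)}{\sinh\pi\xi}=c\,\xi^2\bigl(1+r\xi^2+O(\xi^4)\bigr),
\end{equation}
$$
c=\frac{\pi^2}2\Delta_1\Delta_2\Delta_3,\qquad r=-\frac c6\sum_I\frac1{\Delta_I}.
$$
In particular, $\int K=1$, $\int x^2K=2c$ and $\int x^4K=-24cr$.

Define $G$ by $\hat G=\xi^2\hat K/R$. This function is even and exponentially decaying, and $\int G=1/c$. Since $\xi^2/R=\xi^2+\hat G$, for a bounded smooth $\varphi$ we have
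\begin{equation}\label{inv}
\varphi-K*\varphi=\psi\quad\Longrightarrow\quad\varphi''=\psi''-G*\psi.
\end{equation}

We now introduce the additional parameter. Until the end of Section 4, the potential $V$ is replaced by
$$
\tfrac12\bigl(V(x+t)+V(x-t)\bigr),\qquad |t|\le t_*+1,\quad t_*:=\sqrt{2c/k}.
$$
We keep the notation $V$ for the new potential and put $u=V'$. In a strip $u'$ is holomorphic and $O(e^{-|\Re x|})$, and $u'\asymp e^{-|x|}$ on $\mathbb R$. Let $V_\infty(x)=k_\pm|x|$ for $\pm x\ge0$. Then $V-V_\infty$ decays exponentially, and
\begin{equation}\label{alpha}
\alpha:=\int(V-V_\infty)=\frac12\int x^2u'=\frac{\pi^2}6\sum_q\Delta_q(1-\Delta_q)(2-\Delta_q)+\frac{kt^2}2.
\end{equation}

Equations (\ref{log}) describe the critical points of the action
$$
Y(\lambda)=\sum_iV(\lambda_i)+\frac12\sum_{i,j}M(\lambda_{ij})-\sum_i\Bigl(i-\frac{N+1}2\Bigr)\lambda_i.
$$
Its Hessian is $H$, and
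\begin{equation}\label{hess}
\langle\eta,H\eta\rangle=\sum_iu'(\lambda_i)\eta_i^2+\frac12\sum_{i,j}K(\lambda_{ij})(\eta_i-\eta_j)^2,
\end{equation}
so $Y$ is strictly convex. By the rearrangement inequality, $Y$ is at least the right hand side of (\ref{W}), with equality for increasing $\lambda_i$. Hence $Y$ tends to $+\infty$ at infinity. This proves the existence and uniqueness in Theorem \ref{the}.

Put $\Phi=M'+\frac12=\int_{-\infty}^xK$ and $n(x)=\#\{j:\lambda_j\le x\}$. The {\it counting function} is
$$
z(x)=u(x)+\sum_j\Phi(x-\lambda_j)=u(x)+(K*n)(x).
$$
It is strictly increasing, and (\ref{log}) says that $z(\lambda_i)=i-\frac12$. Thus the roots are ordered, and $W$ is the critical value of $Y$. We shall write
$$
\J=[\lambda_1,\lambda_N],\quad D(x)=\mathrm{dist}(x,\mathbb R\setminus\J),\quad s=n-z,\quad
\sigma=\sum_i\frac{\delta_{\lambda_i}}{z'(\lambda_i)}.
$$
The function $s$ is bounded uniformly in $N$. On $\J$ it is the sawtooth function
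\begin{equation}\label{saw}
s=-\frac1\pi\Im\ln\bigl(1+e^{2\pi\ri z}\bigr).
\end{equation}
The bounds on $K$ and $u'$ give, for real $x$ and small complex $\zeta$,
\begin{equation}\label{harnack}
|z''(x+\zeta)|\le Cz'(x),\qquad\text{and hence}\qquad \Re z'(x+\zeta)\ge\tfrac12z'(x).
\end{equation}

\begin{lemma}\label{apriori}
For large $N$ we have $-\lambda_1\asymp\lambda_N\asymp\sqrt N$, $\;z'\asymp1+D$ on $\J$, and $\|H^{-1}\|\le CN^2$.
\end{lemma}
\begin{proof}
Add the first $m$ equations $z(\lambda_i)=i-\frac12$ and use $\Phi(x)+\Phi(-x)=1$. This gives
$$
P_m:=\sum_{i\le m<j}\Phi(\lambda_{ij})=-\sum_{i\le m}u(\lambda_i).
$$
The sequence $P_m$ is concave and $P_0=P_N=0$. Also $P_m\le C\bar m$, where $\bar m=\min(m,N-m)$.

Let $x\in[\lambda_m,\lambda_{m+1}]$. By (\ref{harnack}), $z$ grows by at least $c_1z'(x)$ on each of the intervals $[x-1,x]$ and $[x,x+1]$. Put $y=c_1z'(x)-1$. If $y>0$, then counting the roots in these intervals we get
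$$
\min(m,y)\min(N-m,y)\le CP_m\le C\bar m.
$$
For large $N$ it follows that $z'(x)\le C\sqrt{\bar m}$. In particular, a fixed interval contains only $O(\sqrt N)$ roots, and therefore $\max P_m=\frac12\sum|u(\lambda_i)|\ge c_1N$. By concavity, $P_m\ge c_1\bar m$. On the other hand,
$$
P_m\le C\sum_{i\le m}e^{\lambda_i-x}\sum_{j>m}e^{x-\lambda_j}\le Cz'(x)^2.
$$
Thus $z'\asymp\sqrt{\min(z,N-z)}$ on $\J$. Integration gives $|\J|\asymp\sqrt N$ and $z'\asymp1+D$.

The gaps between consecutive roots are therefore bounded. The maximum of $P_m$ is attained at an index $m_*$ for which $\lambda_{m_*}$ is adjacent to the zero of $u$, so $\lambda_{m_*}=O(1)$. Since $\bar m_*\ge c_1N$, we obtain $D(0)\asymp\sqrt N$. Finally, (\ref{hess}) is at least
$$
c_1\Bigl(\eta_{m_*}^2+\sum_i(\eta_{i+1}-\eta_i)^2\Bigr)\ge c_1N^{-1}\max_i\eta_i^2. \qedhere
$$
\end{proof}

By the lemma, the gaps lie between $c_1N^{-1/2}$ and $C$. By implicit differentiation of (\ref{log}), the first and second derivatives of the roots in $t$ and $\Delta$ are $O(N^C)$.

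\begin{lemma}\label{aver}
For every small $\varepsilon>0$ there are $\delta,C>0$ with the following property. If $f$ is holomorphic in the $\varepsilon$-neighborhood of $\J$, then each of the quantities
$$
\int_\J fs,\qquad\int_\J f\Bigl(s^2-\frac1{12}\Bigr),\qquad\sum_if(\lambda_i)-\int_\J fz',\qquad\int f\,d\sigma-\int_\J f
$$
is bounded in modulus by $C\|f\|$, where $\|f\|=\sup_{x\in\J,\,|\zeta|<\varepsilon}e^{-\delta D(x)}|f(x+\zeta)|$.
\end{lemma}
\begin{proof}
By (\ref{harnack}) and Lemma \ref{apriori}, $\Im z(x+\ri y)\ge c_1y(1+D(x))$ for $x\in\J$ and $0\le y\le\varepsilon$. In the integral $\int_\J fe^{2\pi\ri jz}$ with $j\geq1$, replace $\J$ by the other three sides of the rectangle of height $\varepsilon/2$ above it. For small $\delta$ this gives the bound $C\|f\|/j$. For negative $j$ use the lower rectangle. The functions $s$ and $s^2-\frac1{12}$ are periodic in $z$, with zero mean and square summable Fourier coefficients. The first two bounds follow.

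The third quantity equals $\frac12f(\lambda_1)+\frac12f(\lambda_N)-\int_\J f's$, so it is estimated by the first bound with a smaller $\varepsilon$. The fourth quantity is the third one for $f/z'$.
\end{proof}

We call $f$ {\it interior} if it is holomorphic in a strip and bounded there by $N^Ce^{-\delta\,\mathrm{dist}(\Re x,\J')}$, where $\J'$ is an interval on which $D\ge c_1\sqrt N$. By Lemma \ref{aver}, in an integral over $\mathbb R$ against an interior function the replacements
\begin{equation}\label{rules}
n\to z,\qquad s^2\to\tfrac1{12},\qquad dn\to z'dx,\qquad d\sigma\to dx
\end{equation}
produce a negligible error. In double integrals we make them in one variable at a time.

\section{Connection Formulae}
In this section we express the behavior of the roots in the interior in terms of $N$. Put $U=c(G*V-V'')$. The operator $V\mapsto U$ has the symbol $c\xi^2/R=1-r\xi^2+\dots$. Hence $U-V_\infty$ decays exponentially, and
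$$
\int(U-V_\infty)=\alpha+rk.
$$
Define $\nu_\pm$ and $\mu>0$ by
\begin{equation}\label{nu}
\nu_\pm=-\frac1{24k_\pm}+\frac{rk_\pm}{2c},
\end{equation}
\begin{equation}\label{norm}
\frac{\ell\mu^2}{2c}=N-\nu_+-\nu_-+\frac{\alpha+rk}c.
\end{equation}
By (\ref{alpha}), the right hand side of (\ref{norm}) equals $\hat N+t^2/t_*^2$. Thus at $t=0$ we recover (\ref{mu}). Moreover, {\it the pairs $(N,t_*)$ and $(N+1,0)$ have the same $\mu$}. Finally, put
$$
a_\pm=\pm\frac\mu{k_\pm},\qquad\rho=\frac{\mu-U}c,\qquad p_\pm(x)=\nu_\pm+\frac{k_\pm}{2c}(x-a_\pm)^2.
$$

\begin{proposition}\label{bulk}
We have $\lambda_1=a_-+O(1)$ and $\lambda_N=a_++O(1)$. On $\J$ we have $z'=\rho+O(e^{-\delta D})$ and, with the error $O(e^{-\delta D(x)}+e^{-\delta|x|})$,
$$
z(x)=p_-(x)\quad(x\le0),\qquad N-z(x)=p_+(x)\quad(x\ge0).
$$
\end{proposition}
\begin{proof}
We have $z-K*z=u+K*s$. By Lemma \ref{aver}, $K*s=O(e^{-\delta D(\Re x)})$ in a strip. Hence (\ref{inv}) gives $z''=-U'/c+O(e^{-\delta D})$. Integrate twice from the midpoint of $\J$. We get the stated formulae for $z'$ and $z$ with some constants $\mu$, $\nu_\pm$, which are related by (\ref{norm}) but are not yet known to satisfy (\ref{nu}). Evaluating at the ends of $\J$, where $z'=O(1)$, we find that $\lambda_1-a_-$, $\lambda_N-a_+$ and $\nu_\pm$ are bounded, and that $\mu>0$.

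It remains to show that these $\nu_\pm$ satisfy (\ref{nu}) up to negligible errors. Such errors are absorbed in the remainders, because $D\le C\sqrt N$. By reflection it is enough to treat $\nu_-$.

On $\J$ the function $\frac12(z^2-s^2)$ is continuous, vanishes at $\lambda_1$, and has the derivative $nz'=nu'+n\,(K'*n)$. Since $K'$ is odd, we arrive at the first integral
\begin{equation}\label{first}
\frac{z(x)^2-s(x)^2}2=\int_{-\infty}^xnu'+\iint_{y<x<y'}K'(y-y')n(y)n(y')\,dy\,dy'.
\end{equation}
Average it with the weight $\varpi(x)=\pi^{-1/2}e^{-(x-a_-/2)^2}$. The complement of $\J$ and the first term on the right give negligible contributions. The last term becomes the integral of $n(y)n(y')$ over $\mathbb R^2$ against the kernel
$$
\frac12K'(y-y')\int_y^{y'}\varpi.
$$
In a product of strips this kernel is holomorphic and decays exponentially away from the point $(a_-/2,a_-/2)$. We may therefore apply (\ref{rules}) and then replace $z$ by $p=p_-$. The outcome is $\int\varpi E\simeq\frac1{24}$, where
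$$
E(x)=\frac{p(x)^2}2-\iint_{y<x<y'}K'(y-y')p(y)p(y')\,dy\,dy'.
$$
Now $E'=p\,(p'-K*p')=0$, because $p'$ is affine. We evaluate $E$ at $x=a_-$ with the help of the identity
$$
\iint_{y<0<y'}K'(y-y')|y|^i(y')^j\,dy\,dy'=\frac{i!\,j!}{(i+j)!}\int_0^\infty v^{i+j}K(v)\,dv.
$$
It gives $E=-k_-\nu_-+rk_-^2/(2c)$, and (\ref{nu}) follows.
\end{proof}

Near the ends we only need to know that the configuration moves rigidly. Consider a second system with parameters $(\tilde N,\tilde t)$, where $\tilde N\in\{N,N+1\}$, and mark its objects by a tilde. Note that $\tilde a_\pm-a_\pm=O(N^{-1/2})$.

\begin{lemma}\label{edge}
We have $\tilde\lambda_i-\tilde a_-\simeq\lambda_i-a_-$ whenever $\lambda_i\le a_-/4$, and $\tilde z'(\tilde\lambda_i)\simeq z'(\lambda_i)$ whenever $\lambda_i\le a_-/3$. The same is true at the right end, with the roots counted from the right.
\end{lemma}
\begin{proof}
Put $\eta_i=(\tilde\lambda_i-\tilde a_-)-(\lambda_i-a_-)$, $m_1=n(a_-/4)$ and $m_2=n(a_-/8)$. For $m_1<i\le m_2$, Proposition \ref{bulk} gives $\eta_i\simeq0$. For $i\le m_1$, subtract the equations $z(\lambda_i)=i-\frac12$ and $\tilde z(\tilde\lambda_i)=i-\frac12$. In them $u\simeq-k_-\simeq\tilde u$, and the terms with $j>m_2$ are negligible. Hence
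$$
\sum_{j\le m_2}K_{ij}(\eta_i-\eta_j)\simeq0,\qquad i\le m_1,
$$
where $K_{ij}=K_{ji}>0$ is the mean value of $K$ between $\lambda_{ij}$ and $\tilde\lambda_{ij}$. These relations persist if we redefine $\eta_j=0$ for $j>m_1$. Multiply them by $\eta_i$ and add. We find that $\sum_{i,j\le m_2} K_{ij}(\eta_i-\eta_j)^2$ is at most a negligible multiple of $\max|\eta_i|$. Since $K_{i,i+1}\ge c_1$, this sum is at least $c_1N^{-1}\max\eta_i^2$. This proves the first claim. The second one follows from $z'(\lambda_i)=u'(\lambda_i)+\sum_jK(\lambda_{ij})$.
\end{proof}

We shall separate the ends from the interior by the partition of unity
$$
\chi_\pm(x)=\frac1{1+e^{\mp(x-a_\pm/2)}},\qquad\chi_0=1-\chi_+-\chi_-.
$$
For the second system we use the translates $\tilde\chi_\pm(x)=\chi_\pm(x-\tilde a_\pm+a_\pm)$ and $\tilde\chi_0=1-\tilde\chi_+-\tilde\chi_-$. Let $f$ be holomorphic in a strip and bounded there by one. Then $\tilde\chi_0f$ is interior, so (\ref{rules}) and Lemma \ref{edge} give, uniformly in $f$,
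\begin{equation}\label{rigid}
\int f\,d\tilde\sigma\simeq\int\tilde\chi_0f\,dx+\sum_\pm\int\chi_\pm(x)f(x+\tilde a_\pm-a_\pm)\,d\sigma(x).
\end{equation}

\section{Localization of the Malgrange Form}
We have $H_{ij}=\delta_{ij}z'(\lambda_i)-K(\lambda_{ij})$. Define the tau-function by
$$
\tau=\frac{\det H}{\prod_iz'(\lambda_i)}=\det(1-K\sigma),
$$
and introduce the resolvent kernel
$$
\Gamma(x,y)=K(x-y)+\sum_{i,j}K(x-\lambda_i)(H^{-1})_{ij}K(\lambda_j-y).
$$
It is symmetric. By Lemma \ref{apriori}, it is holomorphic and $O(N^C)$ in a product of strips. It satisfies the linear equation
\begin{equation}\label{res}
\Gamma(x,y)=K(x-y)+\int K(x-x')\Gamma(x',y)\,d\sigma(x').
\end{equation}
The factorization $1-K\tilde\sigma=(1-K\sigma)(1-\Gamma(\tilde\sigma-\sigma))$ yields
\begin{equation}\label{fred}
\frac{\tilde\tau}\tau=1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int\det\bigl(\Gamma(x_i,x_j)\bigr)_{i,j=1}^m\prod_{i=1}^md(\tilde\sigma-\sigma)(x_i).
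\end{equation}
Let $\epsilon$ be the norm of $\tilde\sigma-\sigma$ as a functional on the bounded holomorphic functions in a strip. By Hadamard's inequality, the $m$-th integral is at most $(\epsilon N^C)^mm^{m/2}$. This has two consequences.

First, for the pairs $(N,t_*)$ and $(N+1,0)$ we have $\tilde a_\pm=a_\pm$. Applying (\ref{rigid}) to both systems we see that $\epsilon$ is negligible. Hence
\begin{equation}\label{jump}
\ln\tau(N+1,0)\simeq\ln\tau(N,t_*).
\end{equation}
Second, at fixed $N$ we have $\epsilon=O(|\tilde t-t|)$, so only the term $m=1$ contributes to the derivative in $t$:
\begin{equation}\label{form}
d\ln\tau=\omega,\qquad\omega:=-\frac{\partial}{\partial\tilde t}\int\Gamma(x,x)\,d\tilde\sigma(x)\Big|_{\tilde t=t}\,dt.
\end{equation}
This form is our counterpart of the Malgrange form. To evaluate it we need the resolvent in the interior. Put $L=a_+-a_-=\ell\mu$ and
$$
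\Gamma_0=-\tfrac12|\cdot|*G,\qquad B(x,y)=\frac{(x-a_-)(a_+-y)+(y-a_-)(a_+-x)}{2cL}.
$$
Then $\Gamma_0''=-G$ and $\Gamma_0(x)=-|x|/(2c)+O(e^{-\delta|x|})$.

\begin{lemma}\label{green}
For $x,y\in[\frac34a_-,\frac34a_+]$ we have $\Gamma(x,y)\simeq\Gamma_0(x-y)+B(x,y)$.
\end{lemma}
\begin{proof}
Fix $y$ and put $\varphi=\Gamma(\cdot,y)$. By (\ref{res}) and Lemma \ref{aver}, in a strip we have $\varphi-K*\varphi=K(\cdot-y)+O(N^Ce^{-\delta D})$. Then (\ref{inv}) gives $\varphi''=-G(\cdot-y)+O(N^Ce^{-\delta D})$. The same holds in the second variable. Therefore, on the given square, $\Gamma(x,y)-\Gamma_0(x-y)\simeq B_1(x,y)$, where $B_1$ is affine in each variable and has coefficients $O(N^C)$.

To find $B_1$, observe that $\psi=z'$ solves (\ref{res}) with the source $u'$ in place of $K(\cdot-y)$. Combining the two equations we obtain
\begin{multline*}
\int\chi_-\bigl(\varphi u'-\psi K(\cdot-y)\bigr)d\sigma\\
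=\frac12\iint\bigl(\chi_-(x)-\chi_-(x')\bigr)K(x-x')\bigl(\psi(x)\varphi(x')-\varphi(x)\psi(x')\bigr)d\sigma(x)d\sigma(x').
\end{multline*}
Let $y\in[a_-/4,a_+/4]$. Then the left hand side is negligible. The integrand on the right is concentrated near $x=x'=a_-/2$. We may replace $d\sigma$ by $dx$, then $\psi$ by $k_-(x-a_-)/c$, and $\varphi$ by the affine function $\varphi_-(x)=B_1(x,y)-(y-x)/(2c)$. The last bracket becomes $(x-x')k_-\varphi_-(a_-)/c$, and the right hand side becomes $-k_-\varphi_-(a_-)$. Hence
$$
B_1(a_-,y)\simeq\frac{y-a_-}{2c}=B(a_-,y).
$$
In the same way $B_1(a_+,y)\simeq B(a_+,y)$. As $y$ ranges over an interval of length $\asymp\sqrt N$, all coefficients of $B_1-B$ are negligible.
\end{proof}

\begin{proposition}\label{tau}
Put $\gamma=\frac1{12}-\frac16\sum_I\Delta_I^{-1}$. Then $\omega\simeq d(\gamma L+\ln L)$. Consequently, at $t=0$,
\begin{equation}\label{tauas}
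\ln\tau\simeq\gamma\ell\mu+\tfrac12\ln\hat N+\mathrm{const}.
\end{equation}
\end{proposition}
\begin{proof}
Take $f(x)=\Gamma(x,x)$ in (\ref{rigid}); its bound $O(N^C)$ does not affect the error. By (B), we may differentiate this relation in $\tilde t$. We get
$$
\omega\simeq-\sum_\pm T[\chi_\pm]\,da_\pm,\qquad T[\chi]=\int\chi'f\,dx+\int\chi f'\,d\sigma.
$$
The last integral still involves the roots near the ends. However, (\ref{res}) and $K'(0)=0$ imply that $f'(x)=2\int K'(x-y)\Gamma(x,y)\,d\sigma(y)$. Since $K'$ is odd,
$$
\int\chi f'\,d\sigma=\iint\bigl(\chi(x)-\chi(y)\bigr)K'(x-y)\Gamma(x,y)\,d\sigma(x)d\sigma(y).
$$
For $\chi=\chi_\pm$ this integrand is concentrated near $x=y=a_\pm/2$. Thus (\ref{rules}) gives the localized formula
\begin{equation}\label{loc}
T[\chi]\simeq\int\chi'(x)\Gamma(x,x)\,dx+\iint\bigl(\chi(x)-\chi(y)\bigr)K'(x-y)\Gamma(x,y)\,dx\,dy,
\end{equation}
in which we may substitute Lemma \ref{green}.

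Let $\chi=\chi_+$, so that $\int\chi'=1$. The contribution of $\Gamma_0$ to (\ref{loc}) is $\Gamma_0(0)+\int vK'(v)\Gamma_0(v)\,dv$. The Fourier transform of the distribution $\delta_0+vK'(v)$ is $R+\xi R'$, which has a double zero at the origin. Hence this contribution equals
$$
\frac1{2\pi}\int\frac{1-R}R\,(R+\xi R')\,d\xi=-\frac1{2\pi}\int\ln R\,d\xi=-\gamma.
$$
In the last step we used $R=\prod_I(1-e^{-\pi\Delta_I|\xi|})/(1-e^{-2\pi|\xi|})$.

Next, write $cL\,B(x,y)=Q(\frac{x+y}2)+\frac14(x-y)^2$ with $Q(x)=(x-a_-)(a_+-x)$, and put $\bar Q=\int\chi'Q$. Integrating first at fixed $v=x-y$, we find that the contribution of $B$ is
$$
\frac1{cL}\left[\bar Q+\int K'(v)\Bigl(v\bar Q+\frac{v^3}6\Bigr)dv\right]=-\frac1L.
$$
For $\chi_-$ both signs are reversed. Therefore $\omega\simeq(\gamma+L^{-1})\,dL$.

Integrate this from $t=0$ to $t=t_*$ and use (\ref{jump}). We see that, at $t=0$, the quantity $\ln\tau-\gamma L-\ln L$ changes negligibly from $N$ to $N+1$. Now (A) gives (\ref{tauas}).
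\end{proof}

\begin{remark}
The behavior $Le^{\gamma L}$ is that of a truncated Wiener--Hopf determinant whose symbol has a double zero, cf.\ \cite{BW}. One would expect the ends to change the factor $L$ into $L+\mathrm{const}$, which would produce an infinite series in $\hat N^{-1/2}$. This does not happen because the translation mode $z'$ extrapolates to zero exactly at $a_\pm$.
\end{remark}

\section{Proof of Theorem \ref{the}}
From now on $t=0$. All the remaining sums are covered by one formula. Let $f$ and $h_{\rm reg}$ be independent of $N$ and holomorphic in a strip. Assume that $h_{\rm reg}$ is even and decays exponentially, and that $f(x)\mp f_\pm x$ decays exponentially as $\Re x\to\pm\infty$. For $\beta\in\{0,1\}$ put
$$
X_i=f(\lambda_i)+\sum_jh_{\rm reg}(\lambda_{ij})+\beta\Lambda_i,\quad
\Lambda_i=\sum_{j\ne i}\ln\Bigl|\tanh\frac{\lambda_{ij}}2\Bigr|-\ln\bigl(4\pi z'(\lambda_i)\bigr).
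$$
Let $f_\infty=f_\pm|x|$ for $\pm x\ge0$, and set
$$
h=h_{\rm reg}+\beta\ln\bigl|\tanh\tfrac x2\bigr|,\quad h_0=\int h,\quad h_2=\int x^2h,\quad f_0=\int(f-f_\infty).
$$

\begin{lemma}\label{sum}
With a constant independent of $N$,
\begin{multline*}
\sum_iX_i\simeq\mu^3\left[\sum_\pm\frac{f_\pm}{6ck_\pm^2}+\frac{\ell h_0}{3c^2}\right]\\
+\mu\left[\sum_\pm\frac{f_\pm\nu_\pm}{k_\pm}+\frac{f_0}c-\frac{2h_0(\alpha+rk)}{c^2}-\frac{kh_2}{2c^2}\right]+\mathrm{const}.
\end{multline*}
\end{lemma}
\begin{proof}
Put $X=f+h*\rho$. This function is holomorphic in a strip. We claim that
\begin{equation}\label{local}
X_i=X(\lambda_i)+O\bigl(N^Ce^{-\delta D(\lambda_i)}\bigr).
\end{equation}
For the term with $h_{\rm reg}$ this follows from Lemma \ref{aver} and Proposition \ref{bulk}. For $\Lambda_i$ we may assume $D(\lambda_i)>1$. If $x$ is not a root, integration by parts gives
$$
\int\ln\Bigl|\tanh\frac{x-y}2\Bigr|\bigl(dn(y)-z'(y)dy\bigr)=\mathrm{v.p.}\int\frac{s(y)\,dy}{\sinh(x-y)}.
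$$
On $\J$ we insert (\ref{saw}) and lift the contour as in Lemma \ref{aver}. The half residue at $y=x$ contributes $\ln|2\cos\pi z(x)|$. The lifted contour and the complement of $\J$ contribute $O(e^{-\delta D(x)})$. As $x\to\lambda_i$,
$$
\ln|2\cos\pi z(x)|-\ln\Bigl|\tanh\frac{x-\lambda_i}2\Bigr|\to\ln\bigl(4\pi z'(\lambda_i)\bigr).
$$
Replacing $z'$ by $\rho$ in the convolution, we obtain (\ref{local}).

Now we use the partition of unity. By (\ref{local}), (\ref{rules}) and Proposition \ref{bulk},
$$
\sum_i\chi_0(\lambda_i)X_i\simeq\int_{a_-}^{a_+}\chi_0X\rho,\qquad
\sum_i\chi_\pm(\lambda_i)\simeq\nu_\pm+\int_{a_-}^{a_+}\chi_\pm\rho.
$$
For the second relation, write $\sum\chi_-(\lambda_i)=-\int\chi_-'n\simeq-\int\chi_-'p_-$, and similarly at the right end. Consider the two quantities
$$
\sum_i\chi_\pm(\lambda_i)\bigl(X_i-X(a_\pm)\bigr)-\int_{a_-}^{a_+}\chi_\pm\bigl(X-X(a_\pm)\bigr)\rho.
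$$
We have $X(a_\pm)\simeq f_\pm\mu/k_\pm$. Where $\chi_\pm$ is not negligible, the functions $f-X(a_\pm)$, $X-X(a_\pm)$ and $\rho$ are, up to negligible errors, fixed multiples of $x-a_\pm$. By Lemma \ref{edge} and the lower bound on the gaps, the two quantities therefore change negligibly when we pass to $N+1$ and $\tilde\chi_\pm$. The previous relations hold for the translated partition as well. Hence (A) gives
$$
\sum_iX_i\simeq\int_{a_-}^{a_+}X\rho+\mu\sum_\pm\frac{f_\pm\nu_\pm}{k_\pm}+\mathrm{const}.
$$
Put $\rho_\infty=(\mu-V_\infty)/c$. The integral of $f_\infty\rho_\infty+h_0\rho_\infty^2$ over $[a_-,a_+]$ is the stated cubic term. The rest of $X\rho$ is the sum of an exponentially decaying function independent of $N$ and of
$$
\frac\mu c(f-f_\infty)-\frac\mu{c^2}\bigl(2h_0(U-V_\infty)+h*U-h_0U\bigr).
$$
It remains to note that $\int(h*U-h_0U)=\frac12h_2\int U''=\frac12kh_2$.
\end{proof}

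We start with the action. The function $w$ has a corner at the origin, so the lemma does not apply to (\ref{W}) directly. However, the action is stationary under the dilation of the roots, which gives the identity
$$
W=\sum_i(V-xV')(\lambda_i)+\frac12\sum_{i,j}(w-xw')(\lambda_{ij}).
$$
Here $w-xw'=M-xM'$ is analytic. We apply Lemma \ref{sum} with $\beta=0$, $f=V-xV'$ and $h=\frac12(w-xw')$. Since $\hat w=R/\xi^2$, the data are
$$
f_\pm=0,\qquad f_0=2\alpha,\qquad h_0=c,\qquad h_2=-4cr.
$$
The coefficient of $\mu$ vanishes, and the cubic term is $\ell\mu^3/(3c)=W_*$. This proves (\ref{ansW}).

Apply (B) to the increments of $W-W_*$ from $N$ to $N+1$, regarded as functions of $\Delta$. We conclude that $C_W$ is continuously differentiable on the set (\ref{set}), and that
\begin{equation}\label{dW}
dW\simeq dW_*+dC_W.
\end{equation}
On the other hand, $W$ is a critical value, so the motion of the roots does not contribute to its differential:
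$$
dW=-\frac12\sum_I\sum_{i,j}S_{\Delta_I}(\lambda_{ij})\,d\Delta_I-\sum_q\sum_iS_{\Delta_q}(\lambda_i)\,d\Delta_q+\frac12\sum_i\lambda_i\,d\Delta_0.
$$
The vector $\n-(1-g)\Delta$ is tangent to the set (\ref{set}). Comparison with (\ref{F}) gives the exact relation
\begin{equation}\label{split}
F=(1-g)F_0+2\bigl(\n-(1-g)\Delta\bigr)\cdot\nabla W,
\end{equation}
where $F_0$ is the right hand side of (\ref{F}) at $g=0$, $\n=\Delta$.

We have $S_0=\ln|\tanh\frac x2|+S_1$ and $S_1(0)=\ln2$. Therefore $F_0=\ln\tau-\sum_iX_i$, where now $\beta=1$ and
$$
f=-\Delta_0x-2\sum_q(1-\Delta_q)S_{\Delta_q},\qquad h=S_0-\sum_I(1-\Delta_I)S_{\Delta_I}.
$$
The series $S_a-\frac{|x|}2=-\sum_{j\ge1}j^{-1}e^{-j|x|}\cos\pi ja$ shows that
$$
\int\Bigl(S_a-\frac{|x|}2\Bigr)=\frac{\pi^2a(2-a)}2-\frac{\pi^2}3,\quad
\int x^2\Bigl(S_a-\frac{|x|}2\Bigr)=\frac{\pi^4a^2(2-a)^2}{12}-\frac{2\pi^4}{45}.
$$
Together with $\sum_I\Delta_I=2$, this gives
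$$
f_\pm=-2k_\pm,\quad f_0=\frac{2\pi^2k}3-6\alpha,\quad h_0=-3c,\quad h_2=c\Bigl(\frac{2\pi^2}3+10r\Bigr).
$$
In Lemma \ref{sum} the terms with $\alpha$ and $r$ cancel, and we are left with
$$
\sum_iX_i\simeq-4W_*+\Bigl(\frac\ell{12}+\frac{\pi^2k}{3c}\Bigr)\mu+\mathrm{const}.
$$
Combining this with (\ref{tauas}) we get $F_0\simeq4W_*-b\mu+\frac12\ln\hat N+\mathrm{const}$. Formula (\ref{ansF}) now follows from (\ref{dW}) and (\ref{split}). The theorem is proved.

\begin{remark}
As in \cite{IP}, the differential of the action carries information about the constant. Vary the $\Delta_q$, keeping their sum and the other parameters fixed. Then $dV$ is an interior function, so $dW\simeq\int\rho\,dV$, while $dW_*=\mu\,d\alpha/c$. Hence $dC_W=-c^{-1}\int U\,dV$. In other words,
$$
C_W+\frac1{2c}\int(UV-V_\infty^2)\,dx
$$
depends on the $\Delta_q$ only through their sum.
\end{remark}

\section{Proof of the Bobev--Hong--Reys Conjecture}
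The ADHM theory corresponds to $\Delta_q=1-\frac12\Delta_3$ and $\n_q=1-g-\frac12\n_3$ for all $q$. Introduce the variables
$$
(\tilde\Delta_1,\dots,\tilde\Delta_4)=\Bigl(\Delta_1,\ \Delta_2,\ \frac{\Delta_3}2+\frac{\Delta_0}{N_f},\ \frac{\Delta_3}2-\frac{\Delta_0}{N_f}\Bigr),
$$
and define $\tilde\n_a$ from $\n$ in the same way. Conditions (\ref{set}) become $\tilde\Delta_a>0$, $\sum_a\tilde\Delta_a=2$. We have $k_+=\frac12N_f\tilde\Delta_3$ and $k_-=\frac12N_f\tilde\Delta_4$. Put
$$
e_1=e_2=N_f,\qquad e_3=e_4=\frac1{N_f},\qquad
\mathcal K=\frac\pi3\sqrt{2N_f\tilde\Delta_1\tilde\Delta_2\tilde\Delta_3\tilde\Delta_4}.
$$
Formulae (\ref{Nhat}) and (\ref{mu}) reduce to
$$
\hat N=N-\frac{N_f}{24}+\frac1{12}\sum_{a=1}^4\frac{e_a}{\tilde\Delta_a},\qquad W_*=\mathcal K\hat N^{3/2},
$$
$$
b=\frac{N_f\tilde\Delta_3\tilde\Delta_4+N_f^{-1}\bigl(\tilde\Delta_1\tilde\Delta_2+(\tilde\Delta_1+\tilde\Delta_2)(\tilde\Delta_3+\tilde\Delta_4)\bigr)}{3\tilde\Delta_1\tilde\Delta_2\tilde\Delta_3\tilde\Delta_4}.
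$$
Thus (\ref{ansW}) is the formula for the Bethe potential conjectured in \cite{BCHR}. Equation (\ref{ansF}) takes the form predicted in \cite{BHR2},
\begin{multline*}
F=\mathcal K\sum_{a=1}^4\frac{\tilde\n_a}{\tilde\Delta_a}\,\hat N^{3/2}
-\mathcal K\left(\frac{3(1-g)b}2+\sum_{a=1}^4\frac{e_a\bigl(\tilde\n_a-(1-g)\tilde\Delta_a\bigr)}{4\tilde\Delta_a^2}\right)\hat N^{1/2}\\
+\frac{1-g}2\ln\hat N+C_F+O(e^{-\delta\sqrt N}).
\end{multline*}
At $\tilde\Delta_a=\frac12$, $\tilde\n_a=\frac{1-g}2$ this is (\ref{conj}). For $N_f=1$ all the $N$-dependent terms are symmetric in the four pairs $(\tilde\Delta_a,\tilde\n_a)$. This symmetry is not manifest in (\ref{bae}), but it is required by the duality with $AdS_4\times S^7$.

The $V^{5,2}$ theory corresponds to $\Delta_3=\frac23$ and $\Delta_q=\frac13$. At its superconformal point, where $\Delta_I=\frac23$, $\Delta_0=0$ and $\n=(1-g)\Delta$, we have $\hat N=N+\frac{N_f}6+\frac1{4N_f}$. Theorem \ref{the} then gives
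\begin{multline*}
F=(1-g)\left(\frac{16\pi\sqrt{N_f}}{27}\left[\hat N^{3/2}-\Bigl(\frac{9N_f}{16}+\frac{27}{16N_f}\Bigr)\hat N^{1/2}\right]+\frac12\ln\hat N\right)\\
+C_F+O(e^{-\delta\sqrt N}),
\end{multline*}
which is the conjecture of \cite{BHR2} for this theory.

\end{document}
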